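\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mt}{Main Theorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Canonical curves and log del Pezzo surfaces]{Canonical curves, $K3$ surfaces and log del Pezzo surfaces of index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ohashi and Taki on log del Pezzo surfaces of index three with the multiple smooth divisor property. By lifting the equations of the smooth divisor to the surface, we show that every such surface is a weighted hypersurface $uv=f(s,t)$ or $z^2=a(s,t)w+b(s,t)$. Its singularities and Picard number are read off from the roots of the binary forms. The proof needs no classification of lattices or of automorphisms of $K3$ surfaces, and no elliptic fibrations. It also realizes every entry of the list.
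\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All varieties are defined over $\CC$. By a \emph{log del Pezzo surface} we mean a normal projective surface $Z$ with log terminal singularities and with $-K_Z$ ample. Its \emph{index} is the smallest $k>0$ for which $kK_Z$ is Cartier.

The surfaces of index one are classical, see \cite{HW}. Those of index two were classified by Alexeev and Nikulin \cite{AN}, through double covers by $K3$ surfaces, and by Nakayama \cite{Nak}, through birational geometry. Ohashi and Taki \cite{OT} carried the $K3$ method over to index three. They showed that the surfaces within its reach are those with the \emph{multiple smooth divisor property}:
\begin{itemize}
\item[$\star$] $-3K_Z\sim 2C$ for a smooth curve $C$ contained in the smooth locus of $Z$.
\end{itemize}
On the other side of their correspondence stand the non-symplectic automorphisms $\varphi$ of order three of a $K3$ surface $X$ which are \emph{of elliptic type}, that is, which fix pointwise a curve of genus at least two. We write $S_X^\varphi$ for the invariant part of the N\'eron--Severi lattice.

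The proof in \cite{OT} starts from the classification of the lattices $S_X^\varphi$ and of the fixed loci \cite{AS,Taki}. It constructs a $\varphi$-stable elliptic fibration, determines the action on each singular fiber, and then searches, lattice by lattice, for the $(-2)$-curves to be contracted. A second approach is contained in the work of Fujita \cite{Fu}, who extended Nakayama's method to all log del Pezzo surfaces of fractional index at least $1/2$; see also \cite{FY} for all surfaces of index three. These results are much more general. They rest on a minimal model program, followed by a case by case classification of divisors and finite subschemes on $\PP^2$ and $\FF_n$.

The aim of this paper is a direct proof of the theorem of Ohashi and Taki, which we state as follows.

\begin{mt}
\begin{enumerate}
\item Let $\varphi$ be a non-symplectic automorphism of order three and of elliptic type of a $K3$ surface $X$. Then $X/\varphi$ contracts canonically onto a log del Pezzo surface $Z$ satisfying $\star$. The index of $Z$ is one if $S_X^\varphi\simeq U(3)$, and three otherwise.
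\item Every log del Pezzo surface satisfying $\star$ arises in this way.
\item The possibilities for $\Sing(Z)$ and the Picard number $\rho(Z)$ of such a surface are exactly those of Tables \ref{tabI} and \ref{tabII}. There are $11$ deformation families and $33$ non-empty combinations of singularities. Exactly $8$ combinations of index three have Picard number one.
\end{enumerate}
\end{mt}

Deformations are understood to preserve the singularities of index three, while the rational double points may vary. The numbers $11$ and $33$ include the only family of index one, which consists of the smooth quadric and the quadric cone. The cone also has Picard number one, and is not among the $8$.

Our starting point is that $\star$ makes $C$ divisible by three. Indeed the Weil divisor $H=K_Z+C$ satisfies
\begin{equation}\label{H}
3H\sim C,\qquad 2H\sim -K_Z,\qquad H|_C\sim K_C .
\end{equation}
So the graded ring of $H$ is the canonical ring of $C$ with one more variable, of degree three. A comparison of degrees shows that $C$ is hyperelliptic or has genus at most four. The equations of such curves are known, and they lift to a single equation for $Z$ (Theorem \ref{eqn}). What remains is to look at the roots of one binary form of degree at most six. The first relation in \eqref{H} also yields the $K3$ cover directly, with no resolution of $Z$.

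Several ingredients come from earlier work. The lifting of equations is the hyperplane section principle, see \cite{Mori,Reid}. Weighted projective models in index at most two are given in \cite{HW,KK,Nak}. Models of the \emph{general} $K3$ surface in each of our families are given in \cite{AS,Taki,MOT}, and several of our hypersurfaces occur as examples in \cite[Section 6]{OT}. The adjoint system $|K+C|$ is central in \cite{Nak,Fu}, and the blow-ups and the divisor $\Delta$ of Section \ref{secII} are an instance of their elimination of a finite subscheme. Proposition \ref{quot} and its proof are those of \cite[Proposition 4.1]{OT}, and Section \ref{conv} is a shortened form of the triple cover in \cite[Section 5]{OT}. No result on the classification of log del Pezzo surfaces or of automorphisms enters the proof.

Section \ref{sing} fixes the names of the singularities and recalls the general facts that we use. In Section \ref{main} we find the equations and prove (3). Parts (1) and (2) are proved in Sections \ref{fromK3} and \ref{conv}. Section \ref{exs} contains examples.

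\medskip
\noindent\textbf{Notation and Conventions.}
We write $\sim$ for linear and $\equiv$ for numerical equivalence. The lattice $U$ is the even unimodular lattice of signature $(1,1)$, and $U(3)$ is $U$ with the form multiplied by three. A \emph{$\star$-pair} $(Z,C)$ is a log del Pezzo surface together with a curve as in $\star$. The index of $Z$ is then one or three. The roots of a binary form are taken in $\PP^1$. A curve and its isomorphic image under a morphism are often denoted by the same letter.

\section{Log terminal singularities}\label{sing}

We name a singularity by the dual graph of its minimal resolution. Let $[c_1,\dots,c_r]$ be a chain of smooth rational curves of self-intersections $-c_1,\dots,-c_r$. Let $[c_1,\dots,c_r;2,2]$ be the same chain with two further $(-2)$-curves, each meeting only its last member. In the notation of \cite{OT}, the singularities of index three that will occur are
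\[
\begin{array}{lll}
A_1(1)=[3], & A_1(2)=[6], & A_2(1,2)=[2,5],\\[2pt]
A_3(1,1)=[2,4,2], & D_4(1)=[2,3;2,2], & D_4(2)=[4,2;2,2],\\[2pt]
D_5(1)=[2,3,2;2,2], & D_5(2)=[4,2,2;2,2], & D_6(1)=[2,3,2,2;2,2].
\end{array}
\]
Thus $A_1(1)$ is the quotient of $\CC^2$ by the scalar action of $\mu_3$. The symbol $A_n$ denotes a rational double point, and $A_0$ a smooth point.

We use the following standard facts \cite[Chapters 4 and 5]{KM}. Log terminal surface singularities are rational and $\QQ$-factorial, and the Gorenstein ones are the rational double points. If a finite surjection of normal surfaces is \'etale in codimension one, then the source is log terminal if and only if the target is.

For a Weil divisor $D$ on a projective log terminal surface $Z$, Serre duality gives $H^1(Z,D)^*\simeq H^1(Z,K_Z-D)$ \cite[Theorem 5.71]{KM}. The Kawamata--Viehweg theorem gives $H^1(Z,D)=0$ if $D-K_Z$ is ample \cite[Theorem 1-2-5]{KMM}.

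\section{Equations and singularities}\label{main}

Let $(Z,C)$ be a $\star$-pair and put $H=K_Z+C$. The curve $C$ is ample, hence connected. Let $g$ be its genus. By \eqref{H},
\begin{equation}\label{deg}
2g-2=(H,C)=3(H^2)>0,
\end{equation}
so $g\geq2$.

\subsection{Lifting the equations of the curve}

\begin{lem}\label{van}
If $D$ is a Weil divisor on $Z$ with $D\equiv rC$ for some $r\in\QQ$, then $H^1(Z,D)=0$. Moreover, there is no dominant rational map $Z\dashrightarrow C$.
\end{lem}

\begin{proof}
If $r\geq0$, then $D-K_Z$ is ample. If $r<0$, then $(K_Z-D)-K_Z$ is ample, and we use duality. In particular $H^1(Z,\OO_Z)=0$. As the singularities are rational, a resolution of $Z$ carries no non-zero holomorphic $1$-form, so it cannot dominate $C$.
\end{proof}

\begin{lem}\label{lift}
Let $L$ be a Weil divisor with $eL\sim C$, where $e>0$. Put $R=\bigoplus_{m\geq0}H^0(Z,mL)$, so that $Z=\Proj R$, and let $w\in R_e$ be an equation of $C$.
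\begin{enumerate}
\item Restriction to $C$ identifies $R/wR$ with $\bigoplus_{m\geq0}H^0(C,mL|_C)$.
\item If $R/wR=\CC[x_1,\dots,x_n]/(f_1,\dots,f_l)$ is a graded presentation, then
\[
R=\CC[x_1,\dots,x_n,w]/(f_1-wh_1,\dots,f_l-wh_l),
\]
where the polynomials $h_i$ are homogeneous of degree $\deg f_i-e$ and are not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
Since $C$ lies in the smooth locus, the sequences
\[
0\to\OO_Z((m-e)L)\xrightarrow{\,w\,}\OO_Z(mL)\to\OO_C(mL)\to0
\]
are exact, and Lemma \ref{van} gives (1).

Lift the $x_j$ to $R$. By induction on the degree, they generate $R$ together with $w$. Hence there are relations $f_i=wh_i$. Modulo these, any homogeneous relation has the form $wh$. As $R$ is a domain, $h$ is a relation of lower degree, so by induction there are no further relations. If all $h_i$ were zero, the ring of $C$ would be a graded subring of $R$, and $Z$ would dominate $C$.
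\end{proof}

\begin{thm}\label{eqn}
Let $(Z,C)$ be a $\star$-pair. Then $Z$ is isomorphic to a hypersurface of one of the following two types.
\begin{enumerate}
\item[(I)] $\{uv=f(s,t)\}\subset\PP(1,1,p,q)$, with coordinates $s,t,u,v$. Here $(p,q)=(1,1),(1,3),(3,3)$ for $g=4,3,2$ respectively, and $f$ is a non-zero form of degree $p+q$.
\item[(II)] $\{z^2=a(s,t)w+b(s,t)\}\subset\PP(1,1,g+1,3g-3)$, with coordinates $s,t,z,w$. Here $2\leq g\leq5$, the form $a$ is non-zero of degree $5-g$, and $b$ has degree $2g+2$ and no multiple root.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lift} (1) with $L=H$ and $e=3$, restriction gives
\begin{equation}\label{res}
H^0(Z,mH)\simeq H^0(C,mK_C)\qquad(m=1,2).
\end{equation}
So $|H|$ has no base point on $C$. Since $C$ is ample, the base locus is finite. Let $Z^\circ\supset C$ be the complement of the base points and of the singular points. The morphism $\Phi\colon Z^\circ\to\PP^{g-1}$ given by $|H|$ extends the canonical map of $C$.

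\smallskip
\emph{Case 1: $C$ is not hyperelliptic.} Since $Z$ does not dominate $C$, the closure $\Sigma$ of $\Phi(Z^\circ)$ is a surface. It spans $\PP^{g-1}$, so $\deg\Sigma\geq g-2$. Two general members of $|H|$ have no common component and meet in at least $\deg\Sigma$ points of $Z^\circ$. By \eqref{deg},
\[
\tfrac23(g-1)=(H^2)\geq g-2 .
\]
Hence $g=3$ or $4$. The canonical curve is then a plane quartic $\{f_4=0\}$ or a complete intersection $\{f_2=f_3=0\}$ in $\PP^3$ \cite[IV.5.2]{Ha}. Complete intersections are projectively normal, so these equations present the canonical ring. We apply Lemma \ref{lift} (2) with $L=H$.

If $g=4$, the relations are $f_2=0$ and $f_3=\lambda w$ with $\lambda\in\CC^*$. Eliminating $w$, we see that $Z$ is an irreducible quadric in $\PP^3$. This is type (I).

If $g=3$, the relation is $f_4=uw$ with $u$ a non-zero linear form. Complete $u$ to linear coordinates $s,t,u$, and write $f_4=f(s,t)+uc(s,t,u)$. With $v=w-c$ the relation becomes $uv=f(s,t)$, and $f\neq0$ because $Z$ is irreducible. This is type (I).

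\smallskip
\emph{Case 2: $C$ is hyperelliptic.} The canonical image $\Gamma\simeq\PP^1$ of $C$ is a rational normal curve of degree $g-1$, so it is cut out by quadrics (it is the whole of $\PP^1$ if $g=2$). By \eqref{res} with $m=2$, a quadric containing $\Gamma$ contains $\Phi(Z^\circ)$. Hence $\Phi$ maps $Z^\circ$ to $\Gamma$. Let $L$ be the closure of a general fiber. Then $H\sim(g-1)L$, and $L|_C$ is the $g^1_2$. The ring of the $g^1_2$ is
\[
\CC[s,t,z]/(z^2-b(s,t)),
\]
with weights $1,1,g+1$ and with $b$ as in (II) \cite{Reid}. By Lemma \ref{lift} (2) with $e=3g-3$, the surface $Z$ is given in $\PP(1,1,g+1,3g-3)$ by
\[
z^2=b+wh,\qquad h\neq0,\quad \deg h=5-g .
\]
In particular $g\leq5$. If $g\geq3$, then $\deg h$ is less than the weights of $z$ and $w$. So $h$ is a form in $s,t$, and we have type (II).

If $g=2$, then $h=a(s,t)+\lambda z+\mu w$ with $\lambda,\mu\in\CC$. Completing the square in $z$, we may assume $\lambda=0$. If now $\mu=0$, we have type (II). Otherwise the equation reads
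\[
z^2-\mu\Bigl(w+\frac{a}{2\mu}\Bigr)^2=b-\frac{a^2}{4\mu}.
\]
Factoring the left side gives type (I), with $f\neq0$ by irreducibility.
\end{proof}

We now examine all hypersurfaces of the two types, without assuming that they come from a $\star$-pair.

\subsection{Surfaces of type (I)}

\begin{prop}\label{typeI}
Let $Z$ be of type (I), and let $m_1,\dots,m_r$ be the multiplicities of the distinct roots of $f$. Then $Z$ is a log del Pezzo surface satisfying $\star$, and $\rho(Z)=r$. Its singularities are $A_{m_1-1},\dots,A_{m_r-1}$, together with one $A_1(1)$ for each of the weights $p,q$ that equals $3$.
\end{prop}

\begin{proof}
The chart $t=1$ is the affine surface $uv=f(s,1)$, which has one point $A_{m-1}$ for each root of multiplicity $m$ and is smooth elsewhere. The same holds for $s=1$. The two remaining points are the origins of the charts $\{u\neq0\}\simeq\CC^2/\mu_p$ and $\{v\neq0\}\simeq\CC^2/\mu_q$, where the groups act by scalars. This gives the singularities.

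By adjunction $\OO_Z(K_Z)=\OO_Z(-2)$. As all weights divide $3$, the sheaf $\OO_Z(3)$ is an ample line bundle without base points. A general member $C$ of its linear system satisfies $\star$.

The chart $\{u\neq0\}$ has finite class group and only constant units, and its complement has $r$ irreducible components. So the class group of $Z$ has rank $r$. Since $Z$ is $\QQ$-factorial and $H^1(Z,\OO_Z)=0$, this rank is $\rho(Z)$.
\end{proof}

Running through the partitions of $2$, $4$ and $6$, we get Table \ref{tabI}. The families are numbered as in \cite{OT}. The Picard number is $p+q$ minus the total rank of the rational double points.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccll}\toprule
No. & $g$ & index three & rational double points & $\rho(Z)$\\ \midrule
2 & 4 & none & none; $A_1$ & $2;\,1$\\ \midrule
4 & 3 & $A_1(1)$ & none; $A_1$; $2A_1$; $A_2$; $A_3$ & $4;\,3;\,2;\,2;\,1$\\ \midrule
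6 & 2 & $2A_1(1)$ & none; $A_1$; $2A_1$; $A_2$ & $6;\,5;\,4;\,4$\\
 & & & $3A_1$; $A_1+A_2$; $A_3$ & $3;\,3;\,3$\\
 & & & $2A_2$; $A_1+A_3$; $A_4$; $A_5$ & $2;\,2;\,2;\,1$\\ \bottomrule
\end{tabular}
\medskip
\caption{Surfaces of type (I)}\label{tabI}
\end{table}

\subsection{Surfaces of type (II)}\label{secII}

Call a root of $a$ \emph{special} if it is also a root of $b$, and \emph{ordinary} otherwise.

\begin{prop}\label{typeII}
A hypersurface $Z$ of type (II) is a log del Pezzo surface if and only if every root of $a$ has multiplicity at most two. In this case it has index three and satisfies $\star$. Its singularities and Picard number are given in Table \ref{tabII}, where $j$ is the number of special simple roots of $a$.
\end{prop}

\begin{table}[ht]
\centering\small
\begin{tabular}{cclllc}\toprule
No. & $g$ & roots of $a$ & $\Sing(Z)$ & & $\rho(Z)$\\ \midrule
1 & 5 & none & $A_1(2)$ & & $1$\\
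3 & 4 & one simple & $A_2(1,2)+jA_1$ & $0\leq j\leq1$ & $2-j$\\
5 & 3 & two simple & $A_3(1,1)+jA_1$ & $0\leq j\leq2$ & $3-j$\\
7 & 3 & ordinary double & $D_4(2)$ & & $2$\\
8 & 2 & three simple & $D_4(1)+jA_1$ & $0\leq j\leq3$ & $4-j$\\
9 & 3 & special double & $D_5(2)$ & & $1$\\
10 & 2 & ordinary double, simple & $D_5(1)+jA_1$ & $0\leq j\leq1$ & $3-j$\\
11 & 2 & special double, simple & $D_6(1)+jA_1$ & $0\leq j\leq1$ & $2-j$\\ \bottomrule
\end{tabular}
\medskip
\caption{Surfaces of type (II)}\label{tabII}
\end{table}

\begin{proof}
A singular point of the affine cone over $Z$ satisfies $z=a=b=0$ and $w\,da+db=0$. Since $b$ has no multiple root, these points form a set of dimension at most one. Hence $Z$ is a normal surface. The ample curve $C=\{w=0\}$ lies in the charts $s=1$ and $t=1$, where it is a smooth Cartier divisor. So $Z$ is smooth along $C$.

\smallskip
\emph{Step 1: a resolution.} Let $\FF_{g+1}$ be the minimal resolution of $\PP(1,1,g+1)$ and $\sigma$ its negative section. Forgetting $w$ gives a birational map $Z\dashrightarrow\FF_{g+1}$, with inverse $w=(z^2-b)/a$. It maps $C$ isomorphically to the bisection $\{z^2=b\}$, which is disjoint from $\sigma$. Let $A$ be the divisor $\{a=0\}$, a sum of $5-g$ fibers. At each point $P\in A\cap C$, blow up $k=(A,C)_P$ times, always at the point over $P$ of the strict transform of $C$. Call the resulting surface $Y$.

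The birational map $\tau\colon Y\dashrightarrow Z$ is an isomorphism near $C$. To see this at $P$, take local parameters $x$ and $y=z^2-b$ on $\FF_{g+1}$. Write $a=\varepsilon x^k+hy$ with $\varepsilon$ a unit of $\OO_P$. The local rings of $Y$ and of $Z$ at the point $P$ of $C$ are localizations of $\OO_P[y/x^k]$ and of $\OO_P[y/a]$, and the adjoined functions vanish at that point. Now $a/x^k=\varepsilon+hy/x^k$ is a unit in the first ring, and $\varepsilon x^k/a=1-hy/a$ is a unit in the second. So the two rings coincide.

Since $C$ is ample on $Z$, any curve disjoint from $C$ on a resolution of the map $\tau$ is contracted in $Z$. Therefore $\tau$ is a morphism, and it contracts exactly the curves of $Y$ disjoint from $C$. All of them lie over $\sigma\cup A$, because elsewhere $\tau$ is an isomorphism.

\smallskip
\emph{Step 2: the exceptional curves.} Let $F$ be the fiber over a root of $a$ of multiplicity $m$.
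\begin{itemize}
\item If the root is ordinary, $F$ meets $C$ transversally at two points, and $k=m$ at each. The fiber becomes a chain
\[
E_m,\dots,E_1,\,F,\,E'_1,\dots,E'_m,
\]
and $C$ meets only $E_m$ and $E'_m$.
\item If the root is special, $F$ is simply tangent to $C$, and $k=2m$. The fiber becomes a chain $E_1,\dots,E_{2m}$ with $F$ attached to $E_2$, and $C$ meets only $E_{2m}$.
\end{itemize}
In both cases $\sigma$ meets $F$, and the components disjoint from $C$ are $(-2)$-curves. Also $(\sigma^2)=-(g+1)$ on $Y$. So $\tau$ is the minimal resolution.

\smallskip
\emph{Step 3: discrepancies.} Let $\ell$ be the class of a fiber of $\FF_{g+1}$. From $-K\sim2\sigma+(g+3)\ell$ and $C\sim2\sigma+(2g+2)\ell$ we get
\[
-3K\sim2C+\Delta,\qquad \Delta=2\sigma+A .
\]
This relation survives a blow-up at a point of $C$, if we replace $\Delta$ by its total transform minus the exceptional curve. Hence on $Y$ the coefficients of $\Delta$ are $2$ for $\sigma$, $m$ for $F$, and
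\[
\begin{array}{ll}
m-i\ \text{ for } E_i \text{ and } E'_i & \text{(ordinary root)},\\[2pt]
m-1\ \text{ for } E_1,\quad 2m-i\ \text{ for } E_i,\ i\geq2 & \text{(special root)}.
\end{array}
\]
In particular $\Delta$ is $\tau$-exceptional. It follows that $-3K_Z\sim2C$ and $K_Y\equiv\tau^*K_Z-\frac13\Delta$. So $Z$ is log terminal if and only if all coefficients are less than $3$, that is, if and only if $m\leq2$ for every root. The index is three, because $\sigma$ has discrepancy $-\frac23$.

\smallskip
\emph{Step 4: the table.} By Step 2, each root attaches to $\sigma$ the following $(-2)$-curves.
\begin{itemize}
\item A simple root attaches $F$. If it is special, the curve $E_1$ gives in addition a separate point $A_1$.
\item An ordinary double root attaches $F$, which carries the two ends $E_1$ and $E'_1$.
\item A special double root attaches the chain $F,E_2$, where $E_2$ carries the two ends $E_1$ and $E_3$.
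\end{itemize}
Together with $(\sigma^2)=-(g+1)$ and $\deg a=5-g$, this gives the column $\Sing(Z)$. Finally, each root adds $2m$ to $\rho(Y)$, while $\tau$ contracts $2m-1$ components of the fiber if the root is ordinary and $2m$ if it is special. As $\sigma$ is contracted too, $\rho(Z)$ is one more than the number of ordinary roots.
\end{proof}

\subsection{The list}

\begin{proof}[Proof of Main Theorem (3)]
By Theorem \ref{eqn} and Propositions \ref{typeI} and \ref{typeII}, every surface satisfying $\star$ appears in the tables. Every entry occurs, since the roots of $f$, $a$ and $b$ can be prescribed.

Put the double root of $a$, if there is one, at $s=0$. Then for each No.\ the form $f$, or the pair $(a,b)$, runs through a non-empty Zariski open subset of a vector space. So each No.\ is a flat family of hypersurfaces over an irreducible base. The singularities of index three are constant in each of the $11$ families and distinguish them.

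The tables contain $5+11+16=32$ different combinations of index three, and the quadric cone gives one more. Among the $32$, Picard number one occurs exactly once in each of Nos.\ 1, 3, 4, 5, 6, 8, 9 and 11, and nowhere else.
\end{proof}

\section{From $K3$ surfaces to $\star$-pairs}\label{fromK3}

Let $\varphi$ be a non-symplectic automorphism of order three of a $K3$ surface $X$, fixing a curve $C$ of genus $g\geq2$. The fixed locus is smooth, and $(C^2)=2g-2>0$. By the base point free theorem \cite[Theorem 3.3]{KM}, a multiple of $C$ defines a birational morphism $\nu\colon X\to X_0$ onto a normal surface, which contracts exactly the curves disjoint from $C$. These are $(-2)$-curves by the Hodge index theorem. So $X_0$ has only rational double points, $K_{X_0}\sim0$, and $C$ is ample on $X_0$.

All other fixed curves are disjoint from $C$, hence rational. Thus $C$ and $\nu$ are determined by $\varphi$, and $\varphi$ acts on $X_0$. Let $\pi\colon X_0\to Z=X_0/\varphi$ be the quotient. Then $\nu$ induces a canonical contraction $X/\varphi\to Z$. The next two propositions prove Main Theorem (1).

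\begin{prop}\label{quot}
The pair $(Z,\pi(C))$ is a $\star$-pair.
\end{prop}

\begin{proof}
Along $C$ the surface $X_0$ is smooth and $\varphi$ is a reflection. So $Z$ is smooth along the smooth curve $\pi(C)$. Away from $C$ the map $\pi$ is \'etale in codimension one, because $\nu$ has contracted the other fixed curves. So $Z$ is log terminal. The ramification formula reads $0\sim\pi^*K_Z+2C$. It shows that $-K_Z$ is ample, and its push-forward is $0\sim3K_Z+2\pi(C)$.
\end{proof}

\begin{prop}\label{U3}
The index of $Z$ is one if and only if $S_X^\varphi\simeq U(3)$.
\end{prop}

\begin{proof}
Suppose that the index is one. By the tables, $Z$ is a quadric. Moreover $\varphi$ acts freely on $X_0\setminus C$. Indeed, at a fixed point outside $C$, a local generator of $\OO_Z(K_Z)$ would pull back to an invariant generator of $\OO_{X_0}(K_{X_0})$. The global $2$-form divided by this generator would be a unit on which $\varphi$ acts by a scalar different from $1$, and this is impossible at a fixed point. Therefore $X/\varphi$ is the minimal resolution of $Z$. It is $\FF_0$ or $\FF_2$, with Picard lattice $U$.

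Let $M$ be a line bundle whose class lies in $S_X^\varphi$. After rescaling, an isomorphism $\varphi^*M\simeq M$ is an action of $\langle\varphi\rangle$ on $M$. On $M|_C$ it acts by a constant cube root of unity, and by rescaling again we make this constant $1$. As the action on $X\setminus C$ is free, averaging gives an invariant generator of $M$ near every orbit. So $M$ is a pull-back from $X/\varphi$. Pull-back multiplies the intersection form by three, hence $S_X^\varphi\simeq U(3)$.

Conversely, suppose that $S_X^\varphi\simeq U(3)$. Then all invariant classes have square divisible by $6$. So $\varphi$ fixes no singular point of $X_0$, since the fundamental cycle of such a point would be an invariant class of square $-2$. Every point of index three on $Z$ is thus the quotient of a smooth point by a group of order three, that is, an $A_1(1)$. Hence $Z$ is of type (I), and $g\leq4$. Since $6$ divides $(C^2)=2g-2$, we get $g=4$, and $Z$ is a quadric.
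\end{proof}

\begin{rem}
Although the proof does not need it, let us check that our $11$ families correspond to the $11$ invariant lattices used in \cite{OT}. Let $E$ be a divisor over a point of $Z\setminus\pi(C)$, and let $E'$ be a divisor over $X_0$ lying above it, with ramification index $e\in\{1,3\}$. Their discrepancies satisfy $d(E')+1=e(d(E)+1)$, and $d(E')$ is a non-negative integer. So $d(E)=-\frac23$ if and only if $e=3$ and $d(E')=0$, that is, if and only if $E'$ is a fixed curve on $X$. All discrepancies on the minimal resolution of $Z$ are at least $-\frac23$, so further blow-ups produce no such $E$.

By Step 3 above, the number of fixed rational curves is therefore $0$ in Nos.\ 2, 4, 6; it is $1$ in Nos.\ 1, 3, 5, 8; it is $2$ in Nos.\ 7, 10; and it is $3$ in Nos.\ 9, 11. This number and $g$ determine the lattice $S_X^\varphi$ and an irreducible moduli space of pairs $(X,\varphi)$ \cite[Table 2 and Section 5]{AS}. The resulting numbering is that of \cite{OT}.
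\end{rem}

\section{From $\star$-pairs to $K3$ surfaces}\label{conv}

\begin{proof}[Proof of Main Theorem (2)]
Let $(Z,C)$ be a $\star$-pair. The relation $3H\sim C$ of \eqref{H} defines a cyclic triple cover
\[
\pi\colon X_0=\Spec_Z\bigl(\OO_Z\oplus\OO_Z(-H)\oplus\OO_Z(-2H)\bigr)\to Z .
\]
Over the smooth locus of $Z$ it is obtained by taking a cube root of a local equation of $C$. There it is smooth, totally ramified along $C$, and \'etale elsewhere. As the three summands are reflexive, $X_0$ is normal. It is irreducible because of the total ramification, and it is log terminal.

The reduced preimage $C'$ of $C$ satisfies $C'\sim\pi^*H$. By \eqref{H} and Lemma \ref{van},
\[
K_{X_0}\sim\pi^*(K_Z+2H)\sim0,\qquad
H^1(X_0,\OO_{X_0})=\bigoplus_{i=0}^{2}H^1(Z,-iH)=0 .
\]
Hence $X_0$ has only rational double points, and its minimal resolution $X$ is a $K3$ surface.

A generator $\varphi$ of the covering group lifts to $X$ and fixes the curve $C'$, of genus $g\geq2$. At a point of $C'$ its differential has determinant different from $1$, so $\varphi$ is non-symplectic. Since $C'$ is ample on $X_0$, the morphism $X\to X_0$ is the contraction $\nu$ of Section \ref{fromK3}. Thus $Z=X_0/\varphi$ is the surface constructed there.
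\end{proof}

\section{Examples}\label{exs}

\begin{ex}
By Proposition \ref{typeII}, the following surfaces have Picard number one. They realize the three combinations of this Picard number with a non-cyclic singularity.
\[
\begin{array}{lll}
z^2=st(s+t)w+st(s^4-t^4) & \text{in }\PP(1,1,3,3), & D_4(1)+3A_1,\\[2pt]
z^2=s^2w+s(s^7+t^7) & \text{in }\PP(1,1,4,6), & D_5(2),\\[2pt]
z^2=s^2tw+st(s^4-t^4) & \text{in }\PP(1,1,3,3), & D_6(1)+A_1.
\end{array}
\]
\end{ex}

\begin{ex}
The Jacobian fibrations of \cite{AS,OT} can be recovered from the equations. For $Z$ of type (II) and $C=\{w=0\}$, the cover $X_0$ is obtained by putting $w=y^3$. Multiplying the equation by $a^2$ gives the Weierstrass form
\[
(az)^2=(ay)^3+a^2b,\qquad \deg(a^2b)=12 .
\]
A root of $b$ alone is a simple root of $a^2b$ and gives a fiber of type $II$. An ordinary simple, special simple, ordinary double or special double root of $a$ has multiplicity $2$, $3$, $4$ or $5$ in $a^2b$. It gives a fiber of type $IV$, $I_0^*$, $IV^*$ or $II^*$ respectively. In this way the $16$ entries of Table \ref{tabII} become the $16$ configurations of singular fibers found in \cite[Section 3]{OT}.
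\end{ex}

\end{document}
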